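\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\rstr}{{\upharpoonright}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Pow}{\mathscr{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\ZF}{\mathsf{ZF}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\mov}{mov}
\DeclareMathOperator{\fin}{fin}
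\DeclareMathOperator{\seq}{seq}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title[Permutations may be equinumerous with finite subsets]{Permutations may be equinumerous\\ with finite subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Write $\mathcal{S}(A)$, $\mathrm{fin}(A)$ and $[A]^m$ for the sets of permutations, finite subsets
and $m$-element subsets of $A$. We show that $\mathsf{ZF}$ (set theory without choice) is consistent
with the existence of an infinite set $A$ such that
\[
|\mathcal{S}(A)|=|\mathrm{fin}(A)|=|[A]^3|.
\]
More generally, the least $m$ with $|\mathcal{S}(A)|=|[A]^m|$ can be any number from $3$ on.
In the opposite direction, we prove the following in $\mathsf{ZF}$ for every infinite set~$A$:
\begin{enumerate}
  \item If $A^2$ injects into $\omega\times A$, then $\mathscr{P}(\omega)$ injects into $\mathcal{S}(A)$.
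  \item $\mathcal{S}(A)$ does not inject into $\omega\times A$.
\end{enumerate}
These results decide cases left open by the work of Shen and Yuan on factorials of infinite cardinals.
\end{abstract}

\subjclass[2020]{Primary 03E10; Secondary 03E25, 03E35}

\keywords{Factorial of a cardinal, finite subsets, axiom of choice, permutation model}

\maketitle

\section{Introduction}
By Cantor's theorem~\cite{Cantor1891}, every set $A$ is smaller than its power set $\Pow(A)$.
With the axiom of choice, an infinite set $A$ is for the same reason smaller than $\cS(A)$
(the set of permutations of $A$). It then makes no difference if $A$ is replaced by $\omega\times A$,
by $[A]^m$ for $m\geqslant1$ (the set of $m$-element subsets of $A$), by $\fin(A)$ (the set of finite subsets of $A$),
or by $\seq(A)$ (the set of finite sequences from $A$). In $\ZF$, each of these comparisons is a separate problem.
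For the power set of an infinite set, much survives. Specker~\cite{Specker1954} shows that $\Pow(A)$
does not inject into $A^2$, Halbeisen and Shelah~\cite{HalbeisenShelah1994} show that $|\fin(A)|<|\Pow(A)|$,
and Peng and Shen~\cite{PengShen} show that $\omega\times A$ cannot be mapped onto $\Pow(A)$.

Permutations behave differently. Dawson and Howard~\cite{DawsonHoward1976} show that $\ZF$ does not decide
how $|\cS(A)|$, the \emph{factorial} of $|A|$, compares with $|\Pow(A)|$. Sonpanow and
Vejjajiva~\cite{SonpanowVejjajiva2019} prove that $|\cS(A)|\neq|\seq(A)|$ for infinite~$A$.
The closest earlier work is that of Shen and Yuan~\cite{ShenYuan2020a,ShenYuan2020b},
who establish the following for infinite sets $A$.
\begin{enumerate}[label=\upshape(\alph*)]
  \item $\ZF$ proves $|[A]^2|<|\cS(A)|$.
  \item $\ZF$ proves that, if $\cS(A)$ is Dedekind infinite, then no function from $\cS(A)$ to $\seq(A)$ is finite-to-one.
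  \item It is consistent that $|\cS(A)|<|[A]^3|$ and $A$ maps onto $\cS(A)$.
  \item It is consistent that some function from $\cS(A)$ to $A$ is finite-to-one.
\end{enumerate}
Three comparisons are left undecided by this work (cf.~the concluding section of~\cite{ShenYuan2020b}),
and we know of no later progress on them. By~(c), the inequality of Halbeisen and Shelah can be reversed
when $\Pow(A)$ is replaced by $\cS(A)$. Can $|\cS(A)|$ be \emph{equal} to $|\fin(A)|$?
Can it be equal to $|[A]^m|$ for some $m\geqslant3$? Finally, (b) implies $|\cS(A)|\neq|\omega\times A|$.
In view of~(d), can $|\cS(A)|$ be \emph{smaller} than $|\omega\times A|$?

We answer the first two questions positively and the third negatively.
\begin{enumerate}
  \item Let $3\leqslant k\leqslant\omega$. It is consistent with $\ZF$ that some infinite set $A$ satisfies
        $|\cS(A)|=|\fin(A)|$, $|[A]^m|<|\cS(A)|$ for $m<k$, and $|[A]^m|=|\cS(A)|$ for $k\leqslant m<\omega$
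        (Theorem~\ref{thm:model}). By~(a), the bound $3$ cannot be lowered.
  \item $\ZF$ proves that there is no injection from $\cS(A)$ into $\omega\times A$
        for any infinite set $A$ (Theorem~\ref{thm:omega}).
\end{enumerate}

Our model is built on the idea by which Shen~\cite{Shen2023} makes a set map onto the set of its finitary partitions.
The atoms are added in $\omega$ rounds. Each round supplies blocks of fresh atoms as names for the objects
of the earlier rounds, together with so many new symmetries that no unnamed objects survive in the model.
Recursive constructions of this kind go back to~\cite{HalbeisenShelah1994}, and triples carrying
the full symmetric group serve as names in the proof of~(c). To obtain an equality, we must also name finite
sets by permutations. Giving each finite set its own transposition cannot work, because of~(a).
The new ingredient is to use translations of affine spaces over \emph{simple} modules for the group built so far.
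Every subgroup that occurs as a stabilizer is then the stabilizer of a product of translations,
while each such subgroup commutes with nontrivial translations of only countably many of these spaces.
The proof of~(2) ends with an explicit diagonalization along the ordinals, as
in~\cite{Specker1954,HalbeisenShelah1994,Shen2023}. The main work there is to get the diagonalization started.

\section{Some notation and preliminary results}
We work in $\ZF$, except in Lemma~\ref{lem:modules} and Section~\ref{sec:model}, where choice is available.
The image of a set $X$ under a function $f$ is $f[X]$, and the restriction of $f$ to $X$ is $f\rstr X$.
For a permutation $\sigma$, the set of points that it moves is $\mov(\sigma)$.

\begin{definition}
Let $X$ and $Y$ be sets.
\begin{enumerate}
\item $X\preccurlyeq Y$ means that $X$ injects into $Y$.
\item $|X|=|Y|$ means that some bijection maps $X$ onto $Y$.
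\item $|X|<|Y|$ means that $X\preccurlyeq Y$ and $|X|\neq|Y|$.
\item $X$ is \emph{countable} if $X\preccurlyeq\omega$, and \emph{Dedekind infinite} if $\omega\preccurlyeq X$.
      A set that is not Dedekind infinite is \emph{Dedekind finite}.
\end{enumerate}
\end{definition}

By the Cantor--Bernstein theorem, $X\preccurlyeq Y$ and $Y\preccurlyeq X$ together give $|X|=|Y|$.
Every countable subset of a Dedekind finite set is finite. We say that an object is obtained \emph{explicitly}
from some data when a single formula defines it from those data, so that no choice is needed to repeat the step.

\begin{lemma}[{\cite[2.1]{Specker1954}}]\label{lem:pairing}
An injection from $\alpha\times\alpha$ into $\alpha$ is obtained explicitly from any infinite ordinal $\alpha$.
\end{lemma}

\begin{fact}\label{fact:products}
Let $\langle\sigma_\xi\mid\xi<\alpha\rangle$ be permutations of $A$ such that the sets $\mov(\sigma_\xi)$
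are non-empty and pairwise disjoint. From them one explicitly obtains an injection from $\Pow(\alpha)$ into $\cS(A)$.
\end{fact}
\begin{proof}
Send $u\subseteq\alpha$ to the permutation that agrees with $\sigma_\xi$ on $\mov(\sigma_\xi)$
for each $\xi\in u$ and is the identity elsewhere.
\end{proof}

\begin{corollary}\label{cor:power}
From an injection of an infinite ordinal $\alpha$ into $A$ one explicitly obtains an injection from $\Pow(\alpha)$ into $\cS(A)$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:pairing} gives an injection $t:\alpha\times2\to A$. Apply Fact~\ref{fact:products}
to the transpositions of $t(\xi,0)$ and $t(\xi,1)$, for $\xi<\alpha$.
\end{proof}

\begin{fact}\label{fact:square}
If $A$ is non-empty, then $A^2\preccurlyeq\omega\times\cS(A)$.
\end{fact}
\begin{proof}
Fix $a\in A$. Given $(x,y)\in A^2$, let $\sigma$ be the cycle through the distinct terms of the list $a,x,y$,
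in order of first occurrence. Let $i,j<3$ be least with $x=\sigma^i(a)$ and $y=\sigma^j(a)$.
The pair $(3i+j,\sigma)$ determines $(x,y)$.
\end{proof}

We also need two standard facts from representation theory. Here $\FF_p$ is the field with $p$ elements,
and a module is \emph{simple} if it is non-zero and has no proper non-zero submodule.

\begin{lemma}\label{lem:modules}
Let $p$ be a prime and let $L$ be a subgroup of finite index in a group~$G$.
\begin{enumerate}[label=\upshape(\roman*)]
\item Up to isomorphism, only finitely many simple $\FF_p[G]$-modules contain a non-zero vector fixed by $L$,
      and all of them are finite.
\item Suppose that $L$ includes a normal subgroup $N$ of $G$ whose index is finite and prime to $p$.
      Then there are finitely many simple $\FF_p[G]$-modules $V_j$, $j<d$, on which $N$ acts trivially,
      and vectors $b_j\in V_j$, such that
      \[
      L=\{g\in G\mid gb_j=b_j\text{ for all }j<d\}.
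      \]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be the permutation module whose basis is the set of left cosets of $L$. It is finite.
If $V$ is simple and $v\in V$ is a non-zero vector fixed by $L$, then $gL\mapsto gv$ defines a homomorphism
from $M$ onto $V$. This proves~(i). In~(ii), $M$ is a module for $G/N$, so by Maschke's theorem
it is a direct sum of simple submodules $V_j$. Let $b_j$ be the components of the basis vector $L$,
whose stabilizer is $L$.
\end{proof}

\section{Permutation models and consistency results}\label{sec:model}
Background on permutation models can be found in~\cite[Chap.~8]{Halbeisen2017} and~\cite[Chap.~4]{Jech1973}.
Our ambient universe satisfies set theory with atoms and the axiom of choice, and it has $\cont=2^{\aleph_0}$ atoms.
Cardinalities in this section are computed in that universe unless we say otherwise.

Let $G$ be a group of permutations of a set $X$. For $E\subseteq X$, let $\fix_G(E)$ be the pointwise stabilizer of $E$.
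A subgroup of $G$ is \emph{open} if it includes $\fix_G(E)$ for some finite $E$.
Suppose that $|X|\leqslant\cont$ and that all orbits of $G$ are finite. Then $E$ can be taken $G$-invariant,
so every open subgroup includes an open normal subgroup of finite index.
In particular, $G$ has at most $\cont$ open subgroups.

If $X$ is the set of atoms, then $G$ acts on the whole universe, and we write $\sym(x)$ for the stabilizer of an object $x$.
A finite set $E\subseteq X$ \emph{supports} $x$ if $\fix_G(E)\subseteq\sym(x)$.
The objects that hereditarily have finite supports form the \emph{permutation model} given by $G$.
An element $\pi\in G$ sends a permutation $\sigma$ of $X$ to $\pi\sigma\pi^{-1}$.
Thus $E$ supports $\sigma$ exactly when $\sigma$ commutes with every element of $\fix_G(E)$.

\subsection{The atoms and the group}
Fix $k$ with $3\leqslant k\leqslant\omega$, and put $k_n=\min\{k,n+3\}$.
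Fix primes $p_0<p_1<\cdots$ with $p_n>n+3$. We define sets $A_n$ and groups $\cG_n$ of permutations of $A_n$ recursively.

\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=iii]
\item $A_0$ is either empty or countably infinite, and $\cG_0$ is trivial.
\item Let $\cC_n$ be the set of all left cosets of open subgroups of $\cG_n$.
      Let $\cM_n$ contain one representative of each isomorphism class of simple $\FF_{p_n}[\cG_n]$-modules
      on which some open subgroup acts trivially. Then $A_{n+1}$ is the disjoint union of $A_n$ and the
      following \emph{blocks of level $n$}:
      \begin{itemize}[leftmargin=*]
      \item the \emph{symmetric blocks} $P_{n,C,r}=\{(n,C,r,i)\mid i<k_n\}$, for $C\in\cC_n$ and $r\in\mathbb{R}$;
      \item the \emph{affine blocks} $Q_{n,V,j}=\{(n,V,j,v)\mid v\in V\}$, for $V\in\cM_n$ and $j\in\omega$.
      \end{itemize}
\item A permutation $h$ of $A_{n+1}$ belongs to $\cG_{n+1}$ if $g=h\rstr A_n$ belongs to $\cG_n$ and
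      \begin{itemize}[leftmargin=*]
      \item $h$ maps each $P_{n,C,r}$ onto $P_{n,gC,r}$;
      \item for each $Q_{n,V,j}$ there is a $c\in V$ such that $h(n,V,j,v)=(n,V,j,gv+c)$ for all $v\in V$.
      \end{itemize}
\end{enumerate}
We identify an affine block with its module when speaking of its translations.
Every block of level $n$ has at least $k_n$ elements.

Call $g\in\cG_n$ \emph{neutral} on $P_{n,C,r}$ if $gC=C$, and \emph{neutral} on $Q_{n,V,j}$ if $g$ acts trivially on $V$.
The elements that are neutral on a given block of level $n$ form an open subgroup of $\cG_n$.

\begin{lemma}\label{lem:basic}
For every $n\in\omega$, we have $|A_n|\leqslant\cont$, all orbits of $\cG_n$ are finite,
and every open subgroup of $\cG_n$ has index prime to $p_n$. All blocks are finite.
\end{lemma}
\begin{proof}
We prove the first two statements by induction, together with the following:
\begin{equation}\label{eq:cycles}
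\text{all prime factors of the length of any cycle of any $g\in\cG_n$ are less than $p_n$.}
\end{equation}
The case $n=0$ is trivial. Assume the statements for $n$. There are at most $\cont$ open subgroups of $\cG_n$,
and they have finite index. So $|\cC_n|\leqslant\cont$, and by Lemma~\ref{lem:modules}(i), $\cM_n$ consists of
at most $\cont$ finite modules. Hence $|A_{n+1}|\leqslant\cont$, the blocks of level $n$ are finite,
and so are the orbits of $\cG_{n+1}$.

Let $h\in\cG_{n+1}$, let $g=h\rstr A_n$, and let $B$ be a block of level $n$. By~\eqref{eq:cycles},
$g^m$ is neutral on $B$ for some $m\geqslant1$ whose prime factors are less than $p_n$.
Then $h^m$ preserves $B$, and it acts there as a permutation of $k_n$ points or as a translation.
So $h$ raised to the power $m\cdot k_n!\cdot p_n$ fixes $B$ pointwise. This gives~\eqref{eq:cycles} for $n+1$.

Finally, let $E\subseteq A_n$ be finite and invariant. By~\eqref{eq:cycles}, the finite group $\cG_n/\fix_{\cG_n}(E)$
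has no element of order $p_n$. By Cauchy's theorem, its order is prime to $p_n$.
\end{proof}

The set $A=\bigcup_nA_n$ has cardinality $\cont$, and we identify it with the set of atoms. Let
\[
\cG=\{\pi\in\cS(A)\mid\pi\rstr A_n\in\cG_n\text{ for all }n\in\omega\},
\]
and let $\cV$ be the permutation model given by $\cG$. All orbits of $\cG$ on $A$ are finite.
We write $\fix(E)$ for $\fix_{\cG}(E)$.

Every $g\in\cG_n$ has an extension $g^+\in\cG_{n+1}$, defined by
\[
g^+(n,C,r,i)=(n,gC,r,i),\qquad g^+(n,V,j,v)=(n,V,j,gv).
\]
If $g$ is neutral on a block, then $g^+$ fixes that block pointwise.
The union of $g,g^+,g^{++},\dots$ is an element of $\cG$, which we call $\tilde g$.

For a block $B$ of level $n$, put
\[
\cL_B=\fix_{\cG_{n+1}}(A_{n+1}\setminus B).
\]
This group induces all permutations of $B$ if $B$ is symmetric, and all translations of $B$ if $B$ is affine.
In both cases it is transitive on $B$.

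\subsection{The permutations in the model}

\begin{definition}
A finite set $E\subseteq A$ is \emph{closed} if it includes every block that it meets and,
for each block $B\subseteq E$ of level $n$, all elements of $\fix_{\cG_n}(E\cap A_n)$ are neutral on $B$.
\end{definition}

\begin{lemma}\label{lem:closed}
Every finite subset of $A$ is included in a closed set.
If $E$ is closed and $g\in\fix_{\cG_n}(E\cap A_n)$, then $\tilde g\in\fix(E)$.
\end{lemma}
\begin{proof}
We show by induction that every finite $F\subseteq A_n$ lies in a closed subset of~$A_n$.
For $n=0$, the set $F$ is itself closed. Let $F\subseteq A_{n+1}$. Only finitely many blocks of level $n$ meet $F$.
So there is a finite $F'\subseteq A_n$, including $F\cap A_n$, whose pointwise stabilizer in $\cG_n$ is neutral on all of them.
Take a closed subset of $A_n$ that includes $F'$, and add these blocks to it.

For the second statement, $g$ is neutral on each block of level $n$ included in~$E$.
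Hence $g^+$ fixes $E\cap A_{n+1}$ pointwise, and we iterate.
\end{proof}

In particular, if $E$ is closed and the block $B$ is disjoint from $E$, then
\begin{equation}\label{eq:local}
\tilde h\in\fix(E)\quad\text{for all }h\in\cL_B.
\end{equation}

The next lemma takes the place of the description of the finitary partitions in Shen's model~\cite[Section~3.1]{Shen2023}.
It is the step that requires the modules to be simple.

\begin{lemma}\label{lem:support}
For every finite $E\subseteq A$, there is a countable $Y\subseteq A$ such that $\mov(\sigma)\subseteq Y$
for all permutations $\sigma$ of $A$ supported by $E$.
\end{lemma}
\begin{proof}
We may assume that $E$ is closed. Put $U_n=\fix_{\cG_n}(E\cap A_n)$. Let $Y$ be the union of $A_0$, $E$,
and all affine blocks $Q_{n,V,j}$ for which $V$ contains a non-zero vector fixed by $U_n$.
By Lemma~\ref{lem:modules}(i), only finitely many $V\in\cM_n$ occur for each $n$. Hence $Y$ is countable.
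The set $A\setminus Y$ is a union of blocks. Let $B$ be one of them, of level $n$, and let $\sigma$ be supported by $E$.

We first show that $\sigma[B]=B$. Let $x\in B$ and $y=\sigma(x)$. Since $\sigma$ commutes with $\fix(E)$,
an element of $\fix(E)$ moves $x$ if and only if it moves~$y$. Take $h\in\cL_B$ that moves $x$.
By~\eqref{eq:local}, $\tilde h$ moves $y$, and therefore
\[
y\notin E\cup(A_{n+1}\setminus B).
\]
If $y\notin B$, then $y$ lies in a block $B'$ of level greater than $n$ that is disjoint from~$E$.
Take $h'\in\cL_{B'}$ that moves $y$. Its extension belongs to $\fix(E)$ and fixes $x$, which is impossible.
So $\sigma$ maps the finite set $B$ into, and hence onto, itself.

By~\eqref{eq:local}, $\sigma\rstr B$ commutes with the group induced on $B$ by $\cL_B$.
If $B$ is symmetric, then $\sigma\rstr B$ is the identity, because $k_n\geqslant3$.
Suppose that $B=Q_{n,V,j}$. Then $\sigma\rstr B$ commutes with all translations,
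so it is the translation by some $b\in V$. For each $g\in U_n$, the permutation $\tilde g$ belongs to $\fix(E)$
by Lemma~\ref{lem:closed}, and it acts on $B$ as $v\mapsto gv$. Since it commutes with $\sigma$, we get $gb=b$.
As $B$ is not included in $Y$, it follows that $b=0$.
\end{proof}

\begin{corollary}\label{cor:few}
At most $\cont$ permutations of $A$ belong to $\cV$.
\end{corollary}
\begin{proof}
There are $\cont$ finite subsets of $A$, and by Lemma~\ref{lem:support} each of them supports at most $\cont$ permutations.
\end{proof}

\begin{lemma}\label{lem:stabilizers}
Let $H$ be an open subgroup of $\cG$.
\begin{enumerate}[label=\upshape(\roman*)]
\item For all sufficiently large $n$, there are $\cont$ symmetric blocks $B$ of level $n$ with $\sym(B)=H$.
\item There are $\cont$ permutations $\sigma$ of $A$ with $\sym(\sigma)=H$. They all belong to~$\cV$.
\end{enumerate}
\end{lemma}
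\begin{proof}
Let $E$ be finite with $\fix(E)\subseteq H$, and take any $n\geqslant1$ with $E\subseteq A_n$.
Put $L=\{\pi\rstr A_n\mid\pi\in H\}$. If $g\in\fix_{\cG_n}(E)$, then $\tilde g\in H$, so $L$ is an open subgroup of $\cG_n$.
Since $\fix(A_n)\subseteq H$, we have
\begin{equation}\label{eq:preimage}
H=\{\pi\in\cG\mid\pi\rstr A_n\in L\}.
\end{equation}
Thus $\sym(P_{n,L,r})=H$ for every $r\in\mathbb{R}$, which proves~(i).

By Lemmas~\ref{lem:basic} and~\ref{lem:modules}(ii), there are modules $V_j\in\cM_n$ and vectors $b_j\in V_j$,
for $j<d$, whose common stabilizer in $\cG_n$ is $L$. The blocks $Q_{n,V_j,j}$ are distinct.
Let $\sigma$ translate $Q_{n,V_j,j}$ by $b_j$ for each $j<d$, and let it fix all other atoms.
If $\pi\in\cG$ and $g=\pi\rstr A_n$, then $\pi\sigma\pi^{-1}$ translates $Q_{n,V_j,j}$ by $gb_j$ for each $j<d$
and fixes all other atoms. By~\eqref{eq:preimage}, $\sym(\sigma)=H$.

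Since $\cG_0$ is trivial, $\cM_0$ has a single member, which we may take to be $\FF_{p_0}$.
Every element of $\cG$ acts on each affine block of level $0$ as a translation. For $u\subseteq\omega$,
let $\tau_u$ translate $Q_{0,\FF_{p_0},j}$ by $1$ for each $j\in u$, and let it fix all other atoms.
Then $\tau_u$ commutes with all of $\cG$. The products $\tau_u\sigma$ are distinct and all have stabilizer $H$.
They belong to $\cV$ because $H$ is open.
\end{proof}

\subsection{A model for $|\cS(A)|=|\fin(A)|$}
Call a set $X\in\cV$ \emph{universal} if $\sym(X)=\cG$ and every open subgroup of $\cG$
is the stabilizer of $\cont$ members of $X$.

\begin{lemma}\label{lem:embedding}
Let $X,X'\in\cV$. Suppose that $\sym(X)=\cG$, that $|X|\leqslant\cont$, and that $X'$ is universal.
Then $\cV$ contains an injection from $X$ into $X'$.
\end{lemma}
\begin{proof}
Let $\langle x_\xi\mid\xi<\lambda\rangle$, where $\lambda\leqslant\cont$, list one member of each orbit of $\cG$ on $X$.
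The groups $\sym(x_\xi)$ are open. Recursively choose $y_\xi\in X'$ with $\sym(y_\xi)=\sym(x_\xi)$,
outside the orbits of all $y_\eta$ with $\eta<\xi$. This is possible because these orbits are finite
and fewer than $\cont$ in number. The rule $\pi x_\xi\mapsto\pi y_\xi$, for $\pi\in\cG$, is a well-defined injection.
It is fixed by $\cG$, so it belongs to $\cV$.
\end{proof}

\begin{lemma}\label{lem:model}
The following statements hold in $\cV$.
\begin{enumerate}[label=\upshape(\roman*)]
\item $|\cS(A)|=|\fin(A)|$.
\item $|[A]^m|=|\cS(A)|$ whenever $k\leqslant m<\omega$.
\item $|[A]^m|<|\cS(A)|$ whenever $m<k$.
\item $A$ is infinite, and it is Dedekind infinite if and only if $A_0\neq\varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be the set of permutations of $A$ that belong to $\cV$.

(i) Both $S$ and $\fin(A)$ are universal by Lemma~\ref{lem:stabilizers}.
Both have cardinality at most $\cont$, the former by Corollary~\ref{cor:few}.
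So Lemma~\ref{lem:embedding} gives injections in both directions.

(ii) Here $k$ is finite, and $k_n=k$ for all large $n$. The set $X$ of symmetric blocks with $k$ elements
is therefore universal, so $S\preccurlyeq X$ holds in $\cV$. Choose a set $D$ of $m-k$ atoms lying in affine blocks.
The map $B\mapsto B\cup D$ is an injection from $X$ into $[A]^m$, and it is supported by $D$.
Since $[A]^m\subseteq\fin(A)$, statement~(ii) follows from~(i).

(iii) By~(i), it suffices to show that $\cV$ contains no injection $\Phi$ from $S$ into $[A]^m$.
Suppose that it does. Choose $n$ such that $k_n>m$ and $A_n$ includes a support of $\Phi$.
Let $B$ be a symmetric block of level $n$, and let $\sigma\in S$ be a single cycle with $\mov(\sigma)=B$.
Put $F=\Phi(\sigma)$. The group
\[
K=\fix(A_n)\cap\sym(\sigma)
\]
preserves $F$. It contains $\tilde h$ for $h=\sigma\rstr A_{n+1}$. It also contains $\tilde h$ for every $h\in\cL_{B'}$,
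where $B'\neq B$ is a block of level at least $n$, because such an $\tilde h$ fixes $A_n\cup B$ pointwise.
So every block of level at least $n$ lies within a single orbit of $K$. These blocks have more than $m$ elements,
and hence $F\subseteq A_n$.

Now let $h\in\cL_B$ be a transposition. Then $\tilde h$ fixes $\Phi$ and $F$.
It does not fix $\sigma$, since a transposition of two points of a cycle of length at least $3$
does not commute with that cycle. This contradicts the injectivity of $\Phi$.

(iv) Clearly $A$ is infinite. If $A_0$ is infinite, then any enumeration of it is fixed by $\cG$.
Suppose that $A_0=\varnothing$, and let $E$ be a closed support of a function from $\omega$ to $A$.
Every value of this function is fixed by $\fix(E)$, so it lies in $E$ by~\eqref{eq:local}.
Thus the function is not injective.
\end{proof}

The statements of Lemma~\ref{lem:model} concern only sets of bounded rank over $A$.
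The Jech--Sochor theorem (see~\cite[Theorem~6.1]{Jech1973} or~\cite[Theorem~17.2]{Halbeisen2017})
therefore transfers them to a model of $\ZF$, and we obtain our main result.

\begin{theorem}\label{thm:model}
Let $3\leqslant k\leqslant\omega$. If $\ZF$ is consistent, then so is $\ZF$ together with the existence
of an infinite set $A$ such that
\begin{enumerate}[label=\upshape(\roman*)]
\item $|\cS(A)|=|\fin(A)|$;
\item $|[A]^m|<|\cS(A)|$ for all $m<k$;
\item $|[A]^m|=|\cS(A)|$ for all $m$ with $k\leqslant m<\omega$.
\end{enumerate}
The set $A$ can be required to be Dedekind finite, or to be Dedekind infinite.
\end{theorem}

Two further properties of $\cV$ come from Lemma~\ref{lem:embedding}. First, $\fin(\fin(A))$ and $\seq(\cS(A))$
are also equinumerous with $\cS(A)$ there. Second, $\cS(A)$ injects into the set of symmetric blocks.
Since these are pairwise disjoint, $A$ maps onto $\cS(A)$ in $\cV$.

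\section{Theorems in $\ZF$}
We now prove that $\cS(A)$ does not inject into $\omega\times A$ when $A$ is infinite.
A diagonal argument does this once we know that $\Pow(\omega)\preccurlyeq\cS(A)$.
That inequality can fail for infinite sets, so we have to derive it from the supposed injection.

\subsection{Permutations from partial injections}

\begin{lemma}\label{lem:extension}
Let $A$ be Dedekind finite and let $Y\subseteq A$. From an injection $\varphi:Y\to A$ one explicitly obtains
a permutation $\hat\varphi$ of $A$ that extends $\varphi$ and satisfies $\mov(\hat\varphi)\subseteq Y\cup\varphi[Y]$.
\end{lemma}
\begin{proof}
Let $x\in\varphi[Y]\setminus Y$, and follow the sequence $x,\varphi^{-1}(x),\varphi^{-2}(x),\dots$ for as long as it is defined.
It has no repetitions, since a repetition would put $x$ in $Y$. As $A$ is Dedekind finite,
the sequence ends at some $x'\in Y\setminus\varphi[Y]$. In the same way, iterating $\varphi$ from a point of
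$Y\setminus\varphi[Y]$ leads to a point of $\varphi[Y]\setminus Y$, and the two procedures are mutually inverse.
Let $\hat\varphi$ agree with $\varphi$ on $Y$, send each $x\in\varphi[Y]\setminus Y$ to $x'$, and fix all other points.
\end{proof}

\begin{lemma}\label{lem:eventually}
Suppose that $\Pow(\omega)\not\preccurlyeq\cS(A)$. Let $d:A\to\omega$, and let $\langle\varphi_i\mid i\in\omega\rangle$
be injections from subsets of $A$ into $A$ such that $d(\varphi_i(x))\geqslant d(x)$ for all $i$ and all $x\in\dom(\varphi_i)$.
Then there is an $N\in\omega$ such that
\[
\varphi_i(x)=x\quad\text{whenever }i\in\omega,\ x\in\dom(\varphi_i)\text{ and }d(x)\geqslant N.
\]
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:power}, $A$ is Dedekind finite. For $i\in\omega$ and $m\leqslant n<\omega$, restrict $\varphi_i$ to
\[
\{x\in\dom(\varphi_i)\mid d(x)=m\text{ and }d(\varphi_i(x))=n\},
\]
and let $\sigma_{i,m,n}$ be the permutation that Lemma~\ref{lem:extension} assigns to this restriction.
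Then $d$ takes only the values $m$ and $n$ on $\mov(\sigma_{i,m,n})$.

If there is no $N$ as required, then there are triples $(i,m,n)$ with $m$ arbitrarily large for which
$\sigma_{i,m,n}$ is not the identity. Using a fixed well-ordering of $\omega^3$, select such triples
$(i_t,m_t,n_t)$, for $t\in\omega$, with $m_{t+1}>n_t$. The corresponding permutations move pairwise disjoint
non-empty sets. By Fact~\ref{fact:products}, $\Pow(\omega)\preccurlyeq\cS(A)$, contrary to our hypothesis.
\end{proof}

\subsection{Sets with $A^2\preccurlyeq\omega\times A$}

\begin{theorem}\label{thm:square}
If $A$ is infinite and $A^2\preccurlyeq\omega\times A$, then $\Pow(\omega)\preccurlyeq\cS(A)$.
\end{theorem}
\begin{proof}
Suppose that $\Pow(\omega)\not\preccurlyeq\cS(A)$. Then $A$ is Dedekind finite by Corollary~\ref{cor:power}.
Fix an injection $h:A^2\to\omega\times A$, and write
\[
h(x,y)=(\nu(x,y),\,x*y).
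\]
For $i\in\omega$, define partial functions $l_i$ and $r_i$ on $A$ by putting $l_i(z)=x$ and $r_i(z)=y$ when $h(x,y)=(i,z)$.
Let $W$ be the countable set of all finite compositions of these partial functions, including the identity. For $z\in A$, put
\[
D(z)=\{w(z)\mid w\in W\text{ and }z\in\dom(w)\}.
\]
This set is countable, hence finite. Let $d(z)=|D(z)|$. For all $x,y,z\in A$ we have
\begin{equation}\label{eq:D}
z\in D(z),\qquad y\in D(z)\Rightarrow D(y)\subseteq D(z),\qquad x,y\in D(x*y).
\end{equation}
Consequently, if $z$ is an iterated $*$-product of all the elements of a non-empty finite set $F$, then $F\subseteq D(z)$.
In particular, $d$ is unbounded. We apply Lemma~\ref{lem:eventually} in two ways.

First, we claim that there is an $N_0\in\omega$ such that
\begin{equation}\label{eq:unique}
D(z)=D(z')\text{ and }d(z)\geqslant N_0\quad\text{imply}\quad z=z'.
\end{equation}
For $w,w'\in W$, let $\varphi_{w,w'}$ be the restriction of $w$ to the set of $z$ for which $w'(w(z))$ is defined and equals $z$.
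This restriction is injective. For $z$ in its domain we have $z\in D(w(z))$, so $d(w(z))\geqslant d(z)$ by~\eqref{eq:D}.
Let $N_0$ be given by Lemma~\ref{lem:eventually} for the countable family of all $\varphi_{w,w'}$.
If $D(z)=D(z')$, then $z'=w(z)$ and $z=w'(z')$ for some $w,w'\in W$, that is, $z'=\varphi_{w,w'}(z)$.
This proves~\eqref{eq:unique}.

Second, we claim that for every $e\in A$ there is an $N\in\omega$ such that
\begin{equation}\label{eq:absorb}
e\in D(x)\quad\text{for all $x\in A$ with }d(x)\geqslant N.
\end{equation}
For $i\in\omega$, let $\varphi_i$ be the function $x\mapsto x*e$ on $\{x\in A\mid\nu(x,e)=i\}$.
It is injective because $h$ is, and $d(x*e)\geqslant d(x)$ by~\eqref{eq:D}. The domains of these functions cover $A$.
So Lemma~\ref{lem:eventually} gives an $N$ such that $x*e=x$ whenever $d(x)\geqslant N$.
Since $e\in D(x*e)$, this proves~\eqref{eq:absorb}.

Let $N(e)$ be the least $N$ satisfying~\eqref{eq:absorb}, and put
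\[
E_n=\{e\in A\mid N(e)\leqslant n\}.
\]
There is an $x$ with $d(x)\geqslant n$, and $E_n\subseteq D(x)$ for any such $x$. Hence the sets $E_n$ are finite.
They increase with $n$ and their union is $A$, so their sizes tend to infinity.

Let $X_n$ be the closure of $E_n$ under $*$ and all $l_i$ and $r_i$.
Any enumeration of $E_n$ yields an enumeration of $X_n$ by terms. So each $X_n$ is countable, hence finite.
If $X_n$ is non-empty, then an iterated $*$-product $z$ of all its elements satisfies $D(z)=X_n$.
By~\eqref{eq:unique}, for all sufficiently large $n$ there is \emph{exactly one} $z_n\in A$ with $D(z_n)=X_n$.
Since $d(z_n)\geqslant|E_n|$, the elements $z_n$ form a countably infinite subset of $A$.
This contradicts the Dedekind finiteness of $A$.
\end{proof}

\subsection{$\cS(A)\not\preccurlyeq\omega\times A$}

\begin{theorem}\label{thm:omega}
If $A$ is infinite, then there is no injection from $\cS(A)$ into $\omega\times A$.
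\end{theorem}
\begin{proof}
Suppose that $f:\cS(A)\to\omega\times A$ is injective. By Fact~\ref{fact:square},
\[
A^2\preccurlyeq\omega\times\cS(A)\preccurlyeq\omega\times\omega\times A\preccurlyeq\omega\times A.
\]
So by Theorem~\ref{thm:square} we can fix an injection $\iota_0:\Pow(\omega)\to\cS(A)$.
We shall recursively define distinct elements $a_\alpha\in A$ for all ordinals $\alpha$, contradicting Hartogs' theorem.

Suppose that $\langle a_\beta\mid\beta<\alpha\rangle$ has been defined and has no repetitions.
Put $B=\{a_\beta\mid\beta<\alpha\}$ and $\lambda=\max\{\alpha,\omega\}$. We explicitly obtain an injection
$\iota:\Pow(\lambda)\to\cS(A)$ by using $\iota_0$ if $\alpha$ is finite, and Corollary~\ref{cor:power} otherwise.
Lemma~\ref{lem:pairing} explicitly gives an injection $j:\omega\times B\to\lambda$. Put $F=f\circ\iota$ and
\[
C=\bigl\{j(F(u))\bigm|u\subseteq\lambda,\ F(u)\in\omega\times B\text{ and }j(F(u))\notin u\bigr\}.
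\]
If $F(C)$ belonged to $\omega\times B$, then, as $j$ and $F$ are injective, we would have $j(F(C))\in C$
if and only if $j(F(C))\notin C$. So the second coordinate of $F(C)$ lies outside $B$, and we take it as $a_\alpha$.
\end{proof}

The theorem also restricts the finite-to-one functions whose existence is shown consistent in~\cite{ShenYuan2020b}.

\begin{corollary}
If $A$ is infinite and $\cS(A)$ can be linearly ordered, then no function from $\cS(A)$ to $A$ is finite-to-one.
\end{corollary}
\begin{proof}
Suppose that $g:\cS(A)\to A$ is finite-to-one, and fix a linear ordering of $\cS(A)$.
Let $n(\sigma)$ be the number of predecessors of $\sigma$ that have the same image under $g$.
Then $\sigma\mapsto(n(\sigma),g(\sigma))$ is injective, contrary to Theorem~\ref{thm:omega}.
\end{proof}

\section{Open questions}
Our methods do not decide the following.

\begin{question}
Is it consistent with $\ZF$ that $\cS(A)\preccurlyeq\omega\times A^2$ for some infinite set $A$?
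Is the same true with $[A]^2$ in place of $A^2$?
\end{question}

\begin{question}
Is the existence of an infinite set $A$ with $|\cS(A)|=|\fin(A)|$ consistent with $\ZF$
and the axiom of dependent choice?
\end{question}

\begin{thebibliography}{99}

\bibitem{Cantor1891}
G.~Cantor, \emph{\"Uber eine elementare Frage der Mannigfaltigkeitslehre},
Jahresber. Dtsch. Math.-Ver. \textbf{1} (1891), 75--78.

\bibitem{DawsonHoward1976}
J.~Dawson and P.~Howard, \emph{Factorials of infinite cardinals},
Fund. Math. \textbf{93} (1976), 185--195.

\bibitem{Halbeisen2017}
L.~Halbeisen, \emph{Combinatorial Set Theory: With a Gentle Introduction to Forcing},
2nd ed., Springer, Cham, 2017.

\bibitem{HalbeisenShelah1994}
L.~Halbeisen and S.~Shelah, \emph{Consequences of arithmetic for set theory},
J. Symb. Log. \textbf{59} (1994), 30--40.

\bibitem{Jech1973}
T.~Jech, \emph{The Axiom of Choice}, North-Holland, Amsterdam, 1973.

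\bibitem{PengShen}
Y.~Peng and G.~Shen, \emph{A generalized Cantor theorem in $\mathsf{ZF}$}, arXiv:2111.00456.

\bibitem{Shen2023}
G.~Shen, \emph{Cantor's theorem may fail for finitary partitions}, arXiv preprint, September 2023.

\bibitem{ShenYuan2020a}
G.~Shen and J.~Yuan, \emph{Factorials of infinite cardinals in $\mathsf{ZF}$. Part~I: $\mathsf{ZF}$ results},
J. Symb. Log. \textbf{85} (2020), 224--243.

\bibitem{ShenYuan2020b}
G.~Shen and J.~Yuan, \emph{Factorials of infinite cardinals in $\mathsf{ZF}$. Part~II: Consistency results},
J. Symb. Log. \textbf{85} (2020), 244--270. Preprint of both parts: arXiv:1810.05982.

\bibitem{SonpanowVejjajiva2019}
N.~Sonpanow and P.~Vejjajiva, \emph{Factorials and the finite sequences of sets},
Math. Log. Q. \textbf{65} (2019), 116--120.

\bibitem{Specker1954}
E.~Specker, \emph{Verallgemeinerte Kontinuumshypothese und Auswahlaxiom},
Arch. Math. \textbf{5} (1954), 332--337.

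\end{thebibliography}

\end{document}
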